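# Uniform-in-time sharp propagation of chaos for the ensemble Langevin sampler with non-log-concave targets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vaes proved pathwise propagation of chaos at rate $J^{-1/2}$ for the ensemble Langevin sampler with $J$ particles on a fixed time interval. We prove the same rate, in every $L^p$, uniformly over all time windows $[t,t+T]$. The result covers a class of potentials larger than his, includes multimodal targets, and requires no smallness condition. We also show, uniformly in time, that empirical averages have error $O(J^{-1/2})$ and that the law of one particle has bias $O(J^{-1})$. Both orders are optimal. All results also hold for the corrected sampler ALDI.

## 1. Introduction

Let $\pi\propto e^{-\phi}$ be a probability measure on $\mathbb R^d$, and fix $\gamma\ge0$. We study

$$dX^j_t=-C_t\nabla\phi(X^j_t)\,dt+\frac{\gamma}{J}(X^j_t-m_t)\,dt+\sqrt{2C_t}\,dW^j_t,\qquad 1\le j\le J. \tag{1.1}$$

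Here $m_t$ and $C_t$ are the mean and covariance of $\mu_t=\frac1J\sum_j\delta_{X^j_t}$. The $W^j$ are independent Brownian motions, and the $X^j_0$ are i.i.d. with law $\rho_0$, independent of the $W^j$. The case $\gamma=0$ is the ensemble Langevin sampler [2], and $\gamma=d+1$ is ALDI [3]. The mean-field limit is

$$d\bar X_t=-\bar C_t\nabla\phi(\bar X_t)\,dt+\sqrt{2\bar C_t}\,dW_t,\qquad \rho_t=\operatorname{Law}(\bar X_t),\quad \bar C_t=\operatorname{Cov}(\rho_t). \tag{1.2}$$

The *synchronous copy* $\bar X^j$ solves (1.2) with initial value $X_0^j$ and noise $W^j$.

### 1.1 Previous results

Ding and Li [4] proved finite-time propagation of chaos for quadratic $\phi$, with an arbitrarily small loss in the exponent.

Vaes [1] considers the class $\mathcal A(\ell)$, $\ell\ge0$, of $C^2$ potentials that satisfy $\phi\asymp|x|^{\ell+2}$, $|\nabla\phi|\asymp|x|^{\ell+1}$ and $\nabla^2\phi\asymp|x|^\ell I$ outside a compact set. If $\gamma=0$ and $\rho_0$ has all moments and invertible covariance, his main theorem gives

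$$\mathbb E\sup_{0\le s\le T}|X^j_s-\bar X^j_s|^p\le K_TJ^{-p/2}. \tag{1.3}$$

The constant given by his proof grows at least exponentially in $T$.

Three later works address long times.

- Ringh and Sharma [5] prove exponential convergence and uniform moment bounds for the limit (1.2), when $\phi$ is a Lipschitz perturbation of a quadratic.
- Tan and Chen [6] prove geometric ergodicity of ALDI for each fixed $J\ge d+2$, including for $\phi\in\mathcal A(\ell)$.
- The preprint [7] combines convergence rates for (1.2) with finite-time propagation of chaos. For **Gaussian** targets it also obtains a uniform-in-time pointwise estimate for the corrected ensemble, using the closed equations for the mean and covariance.

General uniform-in-time theorems such as [8, 9, 10] assume constant nondegenerate noise and do not apply to (1.1). To my knowledge, no uniform-in-time propagation of chaos rate for (1.1) was known beyond Gaussian targets.

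### 1.2 New results

Write $\langle x\rangle=(1+|x|^2)^{1/2}$.

**Assumption (H).** We have $\phi\in C^2(\mathbb R^d)$, and there are $\ell\ge0$ and $c_0,K_0>0$ such that, for all $x,y$,

$$-K_0I\preceq\nabla^2\phi(x)\preceq K_0\langle x\rangle^\ell I, \tag{H1}$$

$$(x-y)\cdot(\nabla\phi(x)-\nabla\phi(y))\ge c_0\big(\langle x\rangle^\ell+\langle y\rangle^\ell\big)|x-y|^2-K_0. \tag{H2}$$

Every $\phi\in\mathcal A(\ell)$ satisfies (H). Indeed, such a potential has $\nabla^2\phi(x)\succeq(c\langle x\rangle^\ell-K\mathbf 1_{|x|\le L})I$. Integrate this along the segment $[x,y]$. The first term gives the leading term of (H2). The ball costs at most $2KL|x-y|$, which Young's inequality absorbs.

Assumption (H) also allows non-convexity arbitrarily far from the origin. It holds for a positive definite quadratic plus any $C^2$ function with bounded gradient and Hessian. Finite Gaussian mixtures with a common covariance are examples.

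For $0<\alpha\le1$ and $n\ge0$, set

$$\|f\|_{\alpha,n}=\sup_x\,\langle x\rangle^{-n}\Big(|f(x)|+\sup_{0<|y-x|\le1}\frac{|f(y)-f(x)|}{|y-x|^\alpha}\Big).$$

We write $\mu[f]=\int f\,d\mu$, and $\|\cdot\|_p$ for the norm of $L^p(\mathbb P)$.

**Theorem.** *Assume (H), and let $\rho_0$ have all moments and invertible covariance. Fix $p\ge2$, $T>0$, $\alpha\in(0,1]$ and $n\ge0$. There is a constant $K$ such that the following hold for **all $t\ge0$** and all $J\ge2d+4$.*

**(a) Pathwise chaos.** *There is a coupling of (1.1) with independent copies $\tilde X^1,\dots,\tilde X^J$ of (1.2), which may depend on $t$ and $p$, such that for every $j$,*
$$\mathbb E\sup_{t\le s\le t+T}|X^j_s-\tilde X^j_s|^p\le KJ^{-p/2}.$$

**(b) Synchronous coupling.** *If $\phi$ is also convex, and strongly convex outside a ball, then (a) holds with $\tilde X^j=\bar X^j$. This covers every convex $\phi\in\mathcal A(\ell)$.*

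**(c) Empirical averages.** *For every $f$ with $\|f\|_{\alpha,n}\le1$,*
$$\|\mu_t[f]-\rho_t[f]\|_p+\|C_t-\bar C_t\|_p\le KJ^{-1/2}.$$

**(d) Bias.** *For every $f$ with $\|f\|_{\alpha,n}\le1$,*
$$|\mathbb Ef(X^1_t)-\rho_t[f]|\le KJ^{-1}.$$

On the first window, $t=0$, the synchronous coupling works without convexity; see (5.2). Thus (1.3) also extends to the class (H).

**Corollary.** *Under the assumptions of the theorem, there are $K,\lambda>0$, independent of $t$ and $J$, such that for $\|f\|_{\alpha,n}\le1$,*
$$\|\mu_t[f]-\pi[f]\|_p\le K(J^{-1/2}+e^{-\lambda t}),\qquad W_1(\operatorname{Law}X^1_t,\pi)\le K(J^{-1}+e^{-\lambda t}).$$
*In case (b), estimate (1.3) holds with $K_T=K_\varepsilon(1+T)^\varepsilon$ for every $\varepsilon\in(0,1)$.*

The first two bounds follow from (c), (d) and (3.6) below. For the last, apply (b) with exponent $p/\varepsilon$, sum over unit windows, and use Jensen's inequality.

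### 1.3 Method and credit

The measure $\pi$ is invariant for every preconditioner. An error in the covariance therefore feeds back into the empirical measure only through its product with $\mu_t-\pi$. We first confine the ensemble, uniformly in $t$ and $J$ (Section 2). A compactness argument on covariance paths then shows that $\mu_t-\pi$ becomes small, so the feedback can be absorbed (Section 4). Section 5 converts the resulting covariance estimate into couplings.

Several ingredients come from earlier work.

- The evolution of $C^{-1}$ is used in [5], and [6] uses the Lyapunov function $e^{a\mu[\phi]}\operatorname{tr}C^{-1}$ for fixed $J$. Lemma 2 adds a high-moment term to its logarithm.
- The principle that global attraction and linear stability give uniform weak errors appears in [8].
- Synchronous coupling goes back to McKean and Sznitman. Its analysis in the $\bar C_t^{-1}$ norm is from [1].
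- We adapt the Hairer–Mattingly proof of Harris' theorem [11], the coupling proof of Wang's Harnack inequality [12], and Kuwada's duality [13].

### 1.4 Conventions

Positive constants $K,c,\lambda$ may change from line to line. They never depend on $J$ or on the current time. Matrices carry the Frobenius norm, $A:B=\operatorname{tr}(A^{\mathsf T}B)$, and $|z|_A^2=z^{\mathsf T}Az$.

A statement holds *with overwhelming probability* (w.o.p.) if, for every $k$, it fails with probability at most $K_kJ^{-k}$, uniformly in $t\ge0$.

Put $a=\ell/(\ell+2)$. After adding a constant to $\phi$, assumption (H) gives $\phi\ge1$ and

$$\phi\asymp\langle x\rangle^{\ell+2},\quad |\nabla\phi|\le K\langle x\rangle^{\ell+1},\quad x\cdot\nabla\phi\ge c|x|^{\ell+2}-K,\quad |\nabla\phi|^2\ge c\phi^{1+a}-K. \tag{1.4}$$

By [1, Proposition 2], equation (1.2) has a unique strong solution with continuous covariance. Its moments are locally bounded in time, and $\bar C_t$ is invertible and differentiable. That proposition is stated for $\mathcal A(\ell)$, but its proof uses only (H1) and the first two bounds in (1.4).

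The coefficients of (1.1) are locally Lipschitz, because $\mu\mapsto\sqrt{\operatorname{Cov}\mu}$ is $W_2$-Lipschitz [1, Lemma 2]. Inequality (2.3) below excludes explosion.

## 2. Uniform confinement

### 2.1 Basic identities

Let $\mu$ have all moments, with mean $m$ and covariance $C$. Let $Q$ be the inverse of $C$, or its pseudo-inverse if $C$ is singular. Define

$$g=\mu[\nabla\phi],\qquad S=\mu[\nabla\phi(x)(x-m)^{\mathsf T}],\qquad D=1+\mu[|\nabla\phi|_C^2],$$

$$v=\mu[|\nabla\phi-g|^2],\qquad \sigma=\iint\langle x\rangle^\ell|x-y|^2\,\mu(dx)\mu(dy).$$

The vector $x-m$ lies in the range of $C$ for $\mu$-a.e. $x$, and $\mu[|x-m|_Q^2]\le d$. Hence $|\operatorname{tr}S|\le\sqrt{dD}$. By (H2),

$$\operatorname{tr}S=\tfrac12\iint(x-y)\cdot(\nabla\phi(x)-\nabla\phi(y))\,\mu(dx)\mu(dy)\ge c_0\sigma-K_0.$$

Since $\int|x-y|^2\mu(dy)\ge\operatorname{tr}C$, we obtain

$$\mu[\langle x\rangle^\ell]\operatorname{tr}C\le\sigma\le K\sqrt D. \tag{2.1}$$

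Writing the variance $v$ as a double integral and using (H1) gives

$$v\le K\iint\langle x\rangle^{2\ell}|x-y|^2\,\mu(dx)\mu(dy). \tag{2.2}$$

Now let $\mu$ be the empirical measure. Denote by $\mathcal L$ the generator of (1.1), and by $\mathcal GF=2\sum_j|\nabla_jF|_C^2$ the rate of quadratic variation of $F$. By (2.1),

$$\mathcal L\mu[\phi]=1-D+C:\mu[\nabla^2\phi]+\tfrac\gamma J\operatorname{tr}S\le-D+K\sqrt D,\qquad \mathcal G\mu[\phi]\le 2D/J. \tag{2.3}$$

While $C$ is invertible, put $z^j=Q^{1/2}(X^j-m)$ and

$$d\beta=J^{-1/2}\sum_jdW^j,\qquad d\mathsf B=J^{-1/2}\sum_jdW^j(z^j)^{\mathsf T}.$$

We have $\sum_jz^j=0$ and $\sum_jz^j(z^j)^{\mathsf T}=JI$. So the entries of $\beta$ and $\mathsf B$ are independent standard Brownian motions. Itô's formula, with $(d\mathsf B+d\mathsf B^{\mathsf T})^2=2(d+1)I\,dt$, gives

$$\begin{aligned}
dm&=-Cg\,dt+\sqrt{2/J}\,C^{1/2}d\beta,\\
dC&=\big(-CS-S^{\mathsf T}C+2(1+\tfrac{\gamma-1}J)C\big)dt+\sqrt{2/J}\,C^{1/2}(d\mathsf B+d\mathsf B^{\mathsf T})C^{1/2},\\
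dQ&=(SQ+QS^{\mathsf T}-2\theta_JQ)\,dt-\sqrt{2/J}\,Q^{1/2}(d\mathsf B+d\mathsf B^{\mathsf T})Q^{1/2}.
\end{aligned}\tag{2.4}$$

Here, because $J\ge2d+4$,

$$\theta_J=1-\frac{2d+3-\gamma}{J}\ge\theta:=\frac1{2d+4}.$$

The process $\log\det C$ has drift $-2\operatorname{tr}S$ plus a constant, and martingale part $\sqrt{8/J}\operatorname{tr}\mathsf B$. An invertible covariance therefore stays invertible.

**Lemma 1.** *Let $V$ be a $C^2$ function on the state space. Suppose that, for some function $\mathcal E\ge1$ and some $\eta>0$,*
$$\mathcal LV\le-c\,\mathcal E+K\mathbf 1_{V\le R},\qquad \mathcal GV\le c\,\mathcal E/\eta.$$
*If $V\le R$ initially, then for all $t,T,z\ge0$,*
$$\mathbb P\Big(\sup_{[t,t+T]}V\ge R+z\Big)\le(1+2K/c+K\eta T)e^{-\eta z}.$$

*Proof.* The function $F=e^{\eta(V-R)}$ satisfies $\mathcal LF\le-\frac{c\eta}2F+K\eta$. Localization and Fatou's lemma give $\mathbb EF_t\le1+2K/c$. Apply the maximal inequality to the nonnegative supermartingale $F_s+K\eta(t+T-s)$ on $[t,t+T]$. ∎

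### 2.2 High moments and the inverse covariance

Fix $q\ge\ell+2$, and add a constant to $\phi$ so that $\phi\ge2q$. For invertible $C$, put

$$N=\mu[\phi^q]^{1/q},\qquad u=\operatorname{tr}Q,\qquad H=N^{1-a-q}\mu[\phi^{q-1}|\nabla\phi|_C^2],$$

$$V=\mu[\phi]+N^{1-a}+A\log u,$$

where $A>0$ is chosen below. Since $1/u\le\operatorname{tr}C\le K\mu[\phi]$, the sum $\mu[\phi]+A\log u$ is bounded below. An upper bound on $V$ therefore bounds $N$, $C$ and $C^{-1}$.

**Lemma 2.** *There are $A,R,c,K$, depending on $q$ but not on $J$, such that*
$$\mathcal LV\le-c(D+H)+K\mathbf 1_{V\le R},\qquad \mathcal GV\le KJ^{-1/q}(D+H).$$

*Proof.* **The moment term.** We have

$$\mathcal L\mu[\phi^q]=q\,\mu\Big[\phi^{q-1}\Big(-\big(1-\tfrac{q-1}\phi\big)|\nabla\phi|_C^2+C:\nabla^2\phi+\tfrac\gamma J(x-m)\cdot\nabla\phi\Big)\Big].$$

Here $(q-1)/\phi\le\frac12$ and $C:\nabla^2\phi\le K\phi^a\operatorname{tr}C$. Since $|z^j|^2\le Jd$, the last term in the inner bracket is at most $\frac14|\nabla\phi|_C^2+\gamma^2d$. Concavity of $s\mapsto s^{(1-a)/q}$, the bound $\mu[\phi^{q-1+a}]\le N^{q-1+a}$, and (2.1) give

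$$\mathcal LN^{1-a}\le-2c_1H+K\sqrt D,\qquad c_1=(1-a)/8.$$

Since $\max_j\phi(X^j)\le J^{1/q}N$,

$$\mathcal GN^{1-a}\le\tfrac2JN^{2(1-a-q)}\mu[\phi^{2q-2}|\nabla\phi|_C^2]\le2J^{-1/q}H.$$

**The covariance term.** Cauchy–Schwarz gives

$$\operatorname{tr}(SQ)=\mu[(\nabla\phi-g)\cdot Q(x-m)]\le\sqrt{uv}.$$

Thus (2.4) yields

$$\mathcal L\log u\le2\big(\sqrt{v/u}-\theta\big),\qquad \mathcal G\log u\le8/J.$$

Together with (2.3), this proves the bound on $\mathcal GV$.

**Three static bounds.** From $C\succeq u^{-1}I$, (1.4) and Jensen's inequality,

$$v\le uD,\qquad uH\ge cN-K. \tag{2.5}$$

Let $b=(\ell+1)/(\ell+2)<1$. Apply Hölder's inequality in (2.2), with respect to the measure $\phi(x)^a|x-y|^2\mu(dx)\mu(dy)$, whose mass is at most $K\sigma$. Using $|x-y|^2\le K(\phi(x)^{1-a}+\phi(y)^{1-a})$, we get

$$v\le K\sigma^b\Big(\iint\phi(x)^{a+\ell}|x-y|^2\mu(dx)\mu(dy)\Big)^{1/(\ell+2)}\le K(\sigma N)^b. \tag{2.6}$$

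**Conclusion.** Adding the drift bounds gives $\mathcal LV\le-c_1(D+H)+Z$, where

$$Z=K_1-\tfrac12D-c_1H+2A\big(\sqrt{v/u}-\theta\big)$$

and $K_1$ does not depend on $A$. Choose $A=K_1/\theta$. Since $v/u\le D$, we have $Z\le K$ everywhere.

If $Z>0$, then $D\le K$, $H\le K$ and $\sqrt{v/u}>\theta/2$. By (2.1) and (2.6), $u\le Kv\le KN^b$. Now (2.5) gives $cN-K\le KN^b$. As $b<1$, both $N$ and $u$ are bounded. Hence $Z>0$ implies $V\le R$ for a suitable $R$. ∎

### 2.3 Arbitrary initial configurations

The initial empirical covariance can be singular or nearly singular with positive probability, and Lemma 2 gives no control in that case. The next lemma avoids any assumption on $C_0^{-1}$. It measures the inverse covariance only along the displacement of the mean.

**Lemma 3.** *For every deterministic initial configuration and every $k\ge1$,*
$$\sup_{t\ge0}\|\mu_t[\phi]\|_k\le K_kJ^{1+\ell/2}\mu_0[\phi].$$

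*Proof.* Let $d'$ be the dimension of the affine hull of the initial configuration. If $d'=0$, nothing moves. Otherwise, the system associated with the restriction of $\phi$ to this hull solves (1.1). By uniqueness, the particles stay in the hull. Equations (2.4) hold there, with $d'$ in place of $d$ and with the gradient projected onto the hull.

Set $w=m-m_0$ and $r=|w|_Q$. Since $w$ is parallel to the hull,

$$\mathcal Lr^2\le-2w\cdot g+2w^{\mathsf T}SQw-2\theta r^2+1,\qquad \mathcal Gr^2=8(r^2+r^4)/J.$$

Cauchy–Schwarz gives

$$|w\cdot g|\le r\sqrt D,\qquad |w^{\mathsf T}SQw|\le r\min\{r\sqrt D,\ |w|\sqrt v\}.$$

In particular, $\mathcal Lr^2\le K\sqrt D\,(1+r^2)$.

Let $U=\mu[\phi]+A\log(1+r^2)$, so that $U_0=\mu_0[\phi]$. By (2.3),

$$\mathcal LU\le-\tfrac14D+Z,\qquad Z=K_1-\tfrac12D+A\frac{\mathcal Lr^2}{1+r^2},$$

with $K_1$ independent of $A$. Take $A=K_1/\theta$. Then $Z\le K$ and $\mathcal GU\le KD$.

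Suppose $Z>0$. Then $D\le K$ and $\mathcal Lr^2>-\theta(1+r^2)$, which together imply

$$r\le K(1+|w|\sqrt v).$$

By Jensen's inequality and (2.1), $\mu[|x-m|^{\ell+2}]\le K\sigma\le K$. Consequently,

$$\mu[\phi]\le K\langle m\rangle^{\ell+2},\qquad |g|\le K\langle m\rangle^{\ell+1},\qquad \max_j\langle X^j\rangle^\ell\le KJ\langle m\rangle^\ell.$$

The last bound and (2.2) give $v\le KJ\langle m\rangle^\ell$. With $\Lambda=\sqrt J\langle m_0\rangle$, we therefore have $r\le K\Lambda\langle m\rangle^{\ell+1}$. On the other hand, by (1.4),

$$Kr\ge w\cdot g=\mu[x\cdot\nabla\phi]-\operatorname{tr}S-m_0\cdot g\ge c\langle m\rangle^{\ell+2}-K\langle m_0\rangle\langle m\rangle^{\ell+1}.$$

It follows that $\langle m\rangle\le K\Lambda$, and then that $U\le K\Lambda^{\ell+2}$.

Since $\langle m_0\rangle^{\ell+2}\le K\mu_0[\phi]$, Lemma 1 applies to $U$ with $\mathcal E=D$, a constant $\eta$, and $R=KJ^{1+\ell/2}\mu_0[\phi]$. None of the constants depends on the hull. Thus $\mathbb P(\mu_t[\phi]\ge R+z)\le Ke^{-\eta z}$, which proves the claim. ∎

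Let $\mathcal C_R$ be the set of $R$-Lipschitz paths $\Gamma$ of symmetric matrices with $R^{-1}I\preceq\Gamma_t\preceq RI$. Paths on a bounded interval are extended by constants.

**Proposition 4.** *Let $n\ge0$.*

1. *There is $R_n$ such that, for every fixed $T$, w.o.p.*
$$\mu_s[\langle x\rangle^n]\le R_n\quad\text{and}\quad R_n^{-1}I\preceq C_s\preceq R_nI\qquad\text{for all }s\in[t,t+T].$$
2. *$\sup_{t,J}\mathbb E\langle X^1_t\rangle^n<\infty$.*
3. *$\sup_t\rho_t[\langle x\rangle^n]<\infty$, and $\bar C\in\mathcal C_R$ for some $R$.*

*Proof.* Take $q\ge\max\{n,\ell+2\}$. Enlarge $R$ in Lemma 2 so that $R>V(\rho_0)$.

The quantity $V(\mu_0)$ is a function of finitely many averages of i.i.d. variables with all moments, and this function is continuous near their means. By the Marcinkiewicz–Zygmund and Markov inequalities, w.o.p. $C_0$ is invertible and $V(\mu_0)\le R$. Lemma 1, with $\eta=cJ^{1/q}$, then gives $\sup_{[t,t+T]}V\le R+1$ w.o.p. This proves part 1.

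On that event, $\mu_t[\phi^q]\le K$. On its complement, use $\mu_t[\phi^q]\le J^q\mu_t[\phi]^q$. By Lemma 3, the $L^2$ norm of this quantity is bounded by a fixed power of $J$. Cauchy–Schwarz and exchangeability give part 2.

The computation of Lemma 2 also applies to $\frac d{dt}V(\rho_t)$, with all terms containing $1/J$ omitted. Hence $V(\rho_t)\le R$ for all $t$. Finally,

$$\tfrac d{dt}\bar C_t=\bar C_t(I-S(\rho_t))+(I-S(\rho_t))^{\mathsf T}\bar C_t \tag{2.7}$$

is bounded. This proves part 3. ∎

## 3. Langevin dynamics with a prescribed preconditioner

For deterministic $\Gamma\in\mathcal C_R$, let $P_{s,t}$ be the transition operators of

$$dY_t=-\Gamma_t\nabla\phi(Y_t)\,dt+\sqrt{2\Gamma_t}\,dW_t. \tag{3.1}$$

All constants in this section are uniform over $\Gamma\in\mathcal C_R$. We write $|z|_t=|z|_{\Gamma_t^{-1}}$.

The generator of (3.1) is $\Gamma_t:\mathcal T$, where $\mathcal Th=\nabla^2h-\nabla h\,\nabla\phi^{\mathsf T}$. If $h$ and its first two derivatives grow at most polynomially, integration by parts gives the matrix identity

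$$\pi[\mathcal Th]=0. \tag{3.2}$$

For $k>0$, (H1) and (1.4) give $\Gamma_t:\mathcal T\phi^k\le-c\phi^k+K$. Hence

$$P_{s,t}\phi^k\le e^{-c(t-s)}\phi^k+K. \tag{3.3}$$

**Lemma 5.** *Let $p\ge2$, $p'=p/(p-1)$ and $P=P_{s,s+1}$. For bounded measurable $f$,*

$$|Pf(x)|\le e^{K|x-y|^2}\big(P|f|^{p'}(y)\big)^{1/p'}, \tag{3.4}$$

$$|Pf(x)-Pf(y)|\le K|x-y|\big(Pf^2(y)\big)^{1/2}\qquad\text{if }|x-y|\le1. \tag{3.5}$$

*Moreover, for each $L$ there is $\delta>0$ such that $\sup_E|P(x,E)-P(y,E)|\le1-\delta$ whenever $|x-y|\le L$.*

*Proof.* We use the coupling of [12]. Let $Y$ solve (3.1) from $y$. Let $Y'$ start from $x$, with the same noise and the additional drift $-M|x-y|\Delta/|\Delta|_t$, where $\Delta=Y'-Y$. After they meet, set $Y'=Y$.

Before the meeting time, (H1) gives $\frac d{dt}|\Delta|_t\le K|\Delta|_t-M|x-y|$. For a large constant $M$, the processes therefore meet before time $s+1$.

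By Girsanov's theorem, $Pf(x)=\mathbb E[Zf(Y_{s+1})]$, where $Z$ is an exponential martingale whose integrand is bounded by $K|x-y|$. Thus $\|Z\|_p\le e^{K|x-y|^2}$ and $\mathbb E(Z-1)^2\le e^{K|x-y|^2}-1$. Hölder's inequality gives (3.4) and (3.5).

Finally, (3.4) with $p=2$ gives $P(y,E)\ge\delta P(x,E)^2$ for some $\delta\le\frac12$. The last claim follows because $z-\delta z^2\le1-\delta$ on $[0,1]$. ∎

**Lemma 6.** *Let $w_t\ge1$ be functions satisfying $P_{s,t}w_t\le e^{-c(t-s)}w_s+K$ on a time interval. Suppose that, for each $L$, the sets $\{w_t\le L\}$ have diameters bounded uniformly in $t$. Then $|f|\le w_t$ implies*
$$|P_{s,t}f(x)-P_{s,t}f(y)|\le K'e^{-\lambda(t-s)}(w_s(x)+w_s(y)).$$
*The constants depend on $w$ only through $c$, $K$ and the diameter bounds.*

*Proof.* We follow [11]. Fix $\vartheta\in(e^{-c},1)$ and $L$ with $(\vartheta-e^{-c})L\ge2K$. Take $\delta$ from Lemma 5, valid for pairs of points in $\{w_s\le L\}$, and set $\varepsilon=\delta/(2K)$.

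Suppose that $|f(x)-f(y)|\le2+\varepsilon w_{s+1}(x)+\varepsilon w_{s+1}(y)$ for all $x,y$. Put $\Sigma=w_s(x)+w_s(y)$. A maximal coupling gives

$$|P_{s,s+1}f(x)-P_{s,s+1}f(y)|\le\begin{cases}2+\varepsilon\vartheta\Sigma,&\Sigma\ge L,\\2-\delta+\varepsilon\vartheta\Sigma,&\Sigma<L.\end{cases}$$

In both cases the bound is at most $e^{-\lambda}(2+\varepsilon\Sigma)$, for a fixed $\lambda>0$. Iterate this estimate. The fractional part of $t-s$ costs a factor at most $1+K$. ∎

We use the interior Schauder estimate [17, Chapter IV] in the following form. Suppose $\partial_rh+\mathsf a:\nabla^2h+\mathsf b\cdot\nabla h=0$ on $[0,1]\times B(0,1)$, where $\mathsf a$ is uniformly elliptic and $\mathsf a,\mathsf b$ are bounded and Lipschitz. Then, for $0<\beta<1$,

$$\|h(0,\cdot)\|_{C^{2,\beta}(B(0,1/2))}\le K\sup|h|,$$

with $K$ depending only on $d$, $\beta$ and the bounds on the coefficients.

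**Lemma 7.** *Given $\alpha\in(0,1]$ and $n\ge0$, there are $n',K,\lambda$ with the following property. Let $\|f\|_{\alpha,n}\le1$, $h_s=P_{s,t}f$ and $\tau=t-s>0$. Then $\partial_sh_s+\Gamma_s:\mathcal Th_s=0$ classically, and*

$$|h_s(x)-\pi[f]|\le Ke^{-\lambda\tau}\langle x\rangle^{n'},\qquad |\nabla h_s(x)|\le K\tau^{(\alpha-1)/2}e^{-\lambda\tau}\langle x\rangle^{n'},$$

$$\|\mathcal Th_s\|_{\alpha/2,n'}\le\kappa(\tau):=K\tau^{\alpha/4-1}e^{-\lambda\tau}.$$

*Proof.* The function $h$ is continuous up to $s=t$. On any cylinder it agrees with the classical solution of the Dirichlet problem with boundary values $h$, by Itô's formula and the strong Markov property. So $h$ is a classical solution.

Fix $(s,x)$ and put $\delta=\frac12(1\wedge\tau)^{1/2}\langle x\rangle^{-\ell-1}$. We claim that, on $[s,s+\delta^2]\times B(x,\delta)$,

$$\operatorname{osc}h\le K(1\wedge\tau)^{\alpha/2}e^{-\lambda\tau}\langle x\rangle^{n_1}$$

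for some $n_1=n_1(n,\ell)$.

For $\tau\le2$, a solution of (3.1) started in this cylinder satisfies $\|Y_t-x\|_2\le K\sqrt\tau\langle x\rangle^{\ell+1}$, by (3.3). The claim then follows from $|f(y)-f(x)|\le K|y-x|^\alpha(\langle x\rangle^n+\langle y\rangle^n)$.

For $\tau>2$, Lemma 6 with $w$ a power of $\phi$ gives $|h_{s+1}(y)-h_{s+1}(0)|\le Ke^{-\lambda\tau}\langle y\rangle^{n_1}$. The claim follows on applying $P_{r,s+1}$ and (3.3).

After parabolic rescaling to the unit cylinder, the drift becomes $-\delta\,\Gamma\nabla\phi(x+\delta y)$. All coefficients are then uniformly bounded and Lipschitz. The Schauder estimate gives, on $B(x,\delta/2)$,

$$\delta|\nabla h_s|+\delta^2|\nabla^2h_s|+\delta^{2+\alpha/2}[\nabla^2h_s]_{C^{\alpha/2}}\le K\operatorname{osc}h.$$

Hölder quotients at distances between $\delta/2$ and $1$ are controlled by the resulting pointwise bounds. This proves the two derivative estimates, after increasing the weight and decreasing $\lambda$.

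By (3.2), $\pi[h_s]$ is constant in $s$, so it equals $\pi[f]$. The first estimate now follows by integrating Lemma 6 against $\pi(dy)$. ∎

Write $\|\nu\|^*_{\alpha,n}=\sup\{|\nu[f]|:\|f\|_{\alpha,n}\le1\}$. For $\Gamma=\bar C$ we have $\rho_t[f]=\rho_0[P_{0,t}f]$, so Lemma 7 gives

$$\|\rho_t-\pi\|^*_{\alpha,n}\le Ke^{-\lambda t}. \tag{3.6}$$

Integration by parts gives $S(\pi)=I$. Hence (2.7) and (3.6) imply

$$\big|\tfrac d{dt}\bar C_t\big|\le Ke^{-\lambda t}. \tag{3.7}$$

## 4. Empirical averages: proofs of (c) and (d)

Let $\Gamma\in\mathcal C_R$ be deterministic, let $\|f\|_{\alpha,n}\le1$, and put $h_r=P_{r,t}f$. Apply Itô's formula to $\mu_r[h_r]$ on $[s,t')$, let $t'\uparrow t$, and use (3.2). This gives

$$\mu_t[f]=\mu_s[h_s]+\int_s^t(C_r-\Gamma_r):(\mu_r-\pi)[\mathcal Th_r]\,dr+\mathcal R, \tag{4.1}$$

where

$$\mathcal R=\frac\gamma J\int_s^t\mu_r[(x-m_r)\cdot\nabla h_r]\,dr+\frac1J\sum_j\int_s^t\nabla h_r(X^j_r)\cdot\sqrt{2C_r}\,dW^j_r.$$

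The martingale has quadratic variation $\frac2J\int_s^t\mu_r[|\nabla h_r|^2_{C_r}]\,dr$. The factor $\tau^{(\alpha-1)/2}e^{-\lambda\tau}$ in Lemma 7 is both integrable and square integrable on $(0,\infty)$. Proposition 4 and the Burkholder–Davis–Gundy (BDG) and Minkowski inequalities therefore give, for every $p$ and uniformly in $s\le t$,

$$\|\mathcal R\|_p\le KJ^{-1/2},\qquad |\mathbb E\mathcal R|\le KJ^{-1}. \tag{4.2}$$

**Lemma 8.** *For all $\alpha,n$ and $\varepsilon>0$, there is $T$ such that $\|\mu_{t+T}-\pi\|^*_{\alpha,n}\le\varepsilon$ w.o.p.*

*Proof.* By Arzelà–Ascoli, the unit ball of $\|\cdot\|_{\alpha,n}$ is totally bounded in the norm $\sup_x|f(x)|/\langle x\rangle^{n+1}$. Also, $\mu_{t+T}[\langle x\rangle^{n+1}]\le R_{n+1}$ w.o.p. So it suffices to treat a single $f$, for every sufficiently large fixed $T$.

By Proposition 4 there is $R\ge2$, independent of $T$, such that w.o.p. the following hold on $[t,t+T]$: we have $2R^{-1}I\preceq C_s\preceq\frac R2I$, and the drift of $C_s$ in (2.4) is bounded by $R$. By BDG, the supremum over this window of the martingale part of $C_s-C_t$ is $O(J^{-1/2})$ in every $L^p$.

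Fix $\delta\in(0,1/R)$. Removing the martingale part shows that, w.o.p., the path $C$ on $[t,t+T]$ lies within uniform distance $\delta$ of $\mathcal C_R$.

On an interval of length $T$, the set $\mathcal C_R$ is compact. Choose a deterministic $\delta$-net $\Gamma^1,\dots,\Gamma^M$ in it, with $M$ independent of $t$ and $J$. Apply (4.1) on $[t,t+T]$ to each $\Gamma^i$. By (4.2) and a union bound, w.o.p. all $M$ remainders are at most $\delta$ in absolute value.

These $M$ identities hold simultaneously almost surely. For each outcome in the good event, we may therefore use one for which $\sup|C-\Gamma^i|\le2\delta$. Lemma 7 and Proposition 4, with exponent $n'$, give w.o.p.

$$|\mu_{t+T}[f]-\pi[f]|\le Ke^{-\lambda T}+K\delta\int_0^\infty\kappa(\tau)\,d\tau+\delta.$$

Here $K$, $\lambda$ and $\kappa$ do not depend on $T$ or $\delta$. Choose $T$ large and $\delta$ small. ∎

**Lemma 9.** *Let $\kappa\ge0$ be integrable on $(0,\infty)$, with $\varepsilon\int\kappa\le\frac12$. Suppose that a bounded measurable function $y\ge0$ satisfies*
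$$y_t\le\eta+\int_0^t\kappa(t-r)(\varepsilon+L\mathbf 1_{r\le T})\,y_r\,dr.$$
*Then $\sup_ty_t\le K\eta$, where $K$ depends only on $\kappa,\varepsilon,L,T$.*

*Proof.* Choose $b$ with $(\varepsilon+L)\int\kappa(\tau)e^{-b\tau}d\tau\le\frac12$. Then $\sup_te^{-bt}y_t\le2\eta$. Use this bound for $r\le T$ to get

$$\sup y\le\eta+2Le^{bT}\eta\int\kappa+\tfrac12\sup y.\qquad∎$$

**Proof of (c).** Put $\nu_t=\mu_t-\rho_t$ and $\Xi_t=C_t-\bar C_t$. Taking $\Gamma=\bar C$ and $s=0$ in (4.1) gives

$$\nu_t[f]=\int_0^t\Xi_r:(\mu_r-\pi)[\mathcal Th_r]\,dr+\mathcal R',\qquad \mathcal R'=\nu_0[h_0]+\mathcal R. \tag{4.3}$$

The term $\nu_0[h_0]$ is a centred i.i.d. average, so $\mathcal R'$ also satisfies (4.2). If $\bar m_t$ denotes the mean of $\rho_t$, then

$$\Xi_t=\nu_t[(x-\bar m_t)(x-\bar m_t)^{\mathsf T}]-\nu_t[x]\,\nu_t[x]^{\mathsf T}. \tag{4.4}$$

Let $\mathcal M$ be the finite set of monomials of degree one or two, and put $y_t=\max_{f\in\mathcal M}\|\nu_t[f]\|_p$. By (4.4),

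$$|\Xi_r|\le K\langle m_r\rangle\sum_{f\in\mathcal M}|\nu_r[f]|.$$

Use Lemma 7 with $(\alpha,n)=(1,2)$. For a test function in $\mathcal M$, the integrand in (4.3) is then bounded by

$$K\kappa(t-r)\,\delta_r\sum_{f\in\mathcal M}|\nu_r[f]|,\qquad \delta_r=\langle m_r\rangle\|\mu_r-\pi\|^*_{1/2,n'}.$$

Fix $\varepsilon>0$. By Proposition 4 and Lemma 8, there are $L,T$ such that $\delta_r\le\varepsilon+L\mathbf 1_{r\le T}$ w.o.p., uniformly in $r$. All moments of $\delta_r$ and $\nu_r[f]$ are uniformly bounded. By Hölder's inequality, the exceptional event at time $r$ therefore contributes at most $K_\varepsilon\kappa(t-r)J^{-1/2}$ to the $L^p$ norm of the integrand. Thus

$$y_t\le K_\varepsilon J^{-1/2}+K\int_0^t\kappa(t-r)(\varepsilon+L\mathbf 1_{r\le T})\,y_r\,dr,$$

where $K\kappa$ does not depend on $\varepsilon$.

For small $\varepsilon$, Lemma 9 gives $y_t\le KJ^{-1/2}$. This holds for every $p$, so (4.4) gives $\|\Xi_t\|_p\le KJ^{-1/2}$ for every $p$. For general $f$, insert this bound in (4.3) and use Hölder's inequality, the moment bounds, and $\int\kappa<\infty$. ∎

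**Proof of (d).** Take expectations in (4.3), and write $\mu_r-\pi=\nu_r+(\rho_r-\pi)$. The function $\mathcal Th_r$ is deterministic, so (c) with parameters $(\alpha/2,n')$ gives

$$\big|\mathbb E\big[\Xi_r:\nu_r[\mathcal Th_r]\big]\big|\le K\kappa(t-r)J^{-1}.$$

Using (3.6) for the other term, we obtain

$$|\mathbb E\nu_t[f]|\le KJ^{-1}+K\int_0^t\kappa(t-r)e^{-\lambda r}|\mathbb E\Xi_r|\,dr. \tag{4.5}$$

By (4.4) and (c),

$$|\mathbb E\Xi_r|\le K\max_{f\in\mathcal M}|\mathbb E\nu_r[f]|+KJ^{-1}.$$

Apply (4.5) to $f\in\mathcal M$. Since $e^{-\lambda r}\to0$, Lemma 9 applies and yields $\sup_r|\mathbb E\Xi_r|\le KJ^{-1}$. Now (4.5) proves (d) for general $f$, because $\mathbb E\mu_t[f]=\mathbb Ef(X^1_t)$. ∎

## 5. Couplings: proofs of (a) and (b)

From now on, $\Gamma=\bar C$.

### 5.1 Comparison on one window

Each particle $X=X^j$ solves (3.1) with the additional terms $\zeta_t\,dt+F_t\,dW^j_t$, where

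$$\zeta_t=-\Xi_t\nabla\phi(X_t)+\tfrac\gamma J(X_t-m_t),\qquad F_t=\sqrt{2C_t}-\sqrt{2\bar C_t}.$$

For positive semidefinite $A,B$, we have $(A^2-B^2):(A-B)\ge\lambda_{\min}(B)|A-B|^2$. Hence $|F_t|\le K|\Xi_t|$. By (c) and Proposition 4, the quantity $\chi_t=|\zeta_t|+|F_t|$ satisfies

$$\sup_t\|\chi_t\|_p\le KJ^{-1/2}\qquad\text{for every }p.$$

Let $Y$ solve (3.1) from time $s$, driven by $W^j$. Put $\Delta=X-Y$ and $U_t=|\Delta_t|_t^p$. Itô's formula and (3.7) give

$$\begin{aligned}dU\le\Big[&-p|\Delta|_t^{p-2}\Delta\cdot(\nabla\phi(X)-\nabla\phi(Y))+Ke^{-\lambda t}U\\&+K|\Delta|^{p-1}\chi+K|\Delta|^{p-2}\chi^2\Big]dt+dM,\end{aligned} \tag{5.1}$$

where $M$ is a local martingale with quadratic variation rate at most $K|\Delta|^{2p-2}\chi^2$.

By (H1) and Young's inequality, the bracket is at most $K(U+\chi^p)$. On any interval $[s,s']\subset[s,s+T]$, BDG and Young's inequality give

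$$\mathbb E\sup|M|\le\tfrac12\mathbb E\sup U+K\,\mathbb E\Big(\int_s^{s+T}\chi_r^2\,dr\Big)^{p/2}.$$

Localization and Grönwall's inequality yield

$$\Big\|\sup_{[s,s+T]}|X-Y|\Big\|_p\le K_T\big(\|X_s-Y_s\|_p+J^{-1/2}\big), \tag{5.2}$$

with $K_T$ independent of $s$.

### 5.2 Proof of (b)

Take $Y=\bar X^j$, and suppose $\nabla^2\phi\succeq cI$ outside $B(0,L)$. If $|Y|\ge2L$, at least one third of the segment $[Y,X]$ lies outside $B(0,L)$. Since $\phi$ is convex, the first term in the bracket of (5.1) is therefore at most $-c_2\mathbf 1_{|Y|\ge2L}U$, for some $c_2>0$.

Choose $\psi\in C_c^\infty$ equal to $e^{by_1}$ on $B(0,2L)$. For large $b$, we have $\bar C_t:\mathcal T\psi\ge c>0$ on this ball, for all $t$. For a large constant $A$, the bounded function $\omega=A-\psi$ then satisfies $\omega\ge1$ and

$$\bar C_t:\mathcal T\omega-c_2\mathbf 1_{|y|\ge2L}\,\omega\le-c\,\omega\qquad\text{on }\mathbb R^d.$$

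The covariation rate of $\omega(Y)$ and $U$ is at most $K|\Delta|^{p-1}\chi$. Itô's product rule and Young's inequality give

$$\frac d{dt}\mathbb E[\omega(Y_t)U_t]\le(-c+Ke^{-\lambda t})\,\mathbb E[\omega(Y_t)U_t]+KJ^{-p/2}.$$

Since $U_0=0$ and $e^{-\lambda t}$ is integrable, $\sup_t\mathbb EU_t\le KJ^{-p/2}$. Estimate (5.2) completes the proof. ∎

### 5.3 Wasserstein contraction without convexity

For time-homogeneous diffusions that are dissipative at large distances, $W_1$ contraction is due to Eberle [14]. See [15, 16] for $W_p$ results under other hypotheses. We need the following time-inhomogeneous statement.

**Proposition 10.** *There is $t_0$ such that, for every $p\ge2$, there are $K,\lambda>0$ with*
$$W_p\big(P_{s,t}(x,\cdot),P_{s,t}(y,\cdot)\big)\le Ke^{-\lambda(t-s)}|x-y|\qquad(t\ge s\ge t_0).$$

*Proof.* **Step 1: contraction at large distances.** By (H) and (3.7), there is $t_0$ such that, for $t\ge t_0$ and $z=x-y$,

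$$-2z\cdot(\nabla\phi(x)-\nabla\phi(y))+z^{\mathsf T}\big(\tfrac d{dt}\bar C_t^{-1}\big)z\le\min\{K|z|_t^2,\ K-c_3|z|_t^2\}, \tag{5.3}$$

with $c_3>0$. Two solutions of (3.1) with the same noise, started from $x$ and $y$ at time $s\ge t_0$, therefore satisfy almost surely

$$|Y^x_t-Y^y_t|\le Ke^{K(t-s)}|x-y|,\qquad |Y^x_t-Y^y_t|^2\le Ke^{-c_3(t-s)}|x-y|^2+K. \tag{5.4}$$

**Step 2: a moving weight.** Fix $s\ge t_0$ and $x$. Let $x_r$ solve $\dot x_r=-\bar C_r\nabla\phi(x_r)$ with $x_s=x$, and put

$$w_r(y)=\exp\big(\varepsilon|y-x_r|_r^2\big),\qquad \varepsilon=c_3/16.$$

For $k=1,2$, (5.3) gives

$$(\partial_r+\bar C_r:\mathcal T)w_r^k\le k\varepsilon w_r^k\big(K-(c_3-4k\varepsilon)|y-x_r|_r^2\big)\le-w_r^k+K.$$

Thus Lemma 6 applies to $w$, and $P_{s,r}w_r^2(x)\le K$ for all $r\ge s$. All these constants are independent of $s$ and $x$.

**Step 3: a gradient estimate.** We show that, for $f\in C_b^1$,

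$$|\nabla P_{s,t}f(x)|\le Ke^{-\lambda(t-s)}\,\mathsf g,\qquad \mathsf g:=\big(P_{s,t}|\nabla f|^{p'}(x)\big)^{1/p'}. \tag{5.5}$$

The first bound in (5.4) gives, for $t\ge r\ge t_0$,

$$|\nabla P_{r,t}f|\le Ke^{K(t-r)}P_{r,t}|\nabla f|. \tag{5.6}$$

It is therefore enough to treat $t-s\ge T_0+1$, where $T_0\ge1$ is a constant chosen below. Put

$$t'=t-T_0,\qquad h=P_{t',t}f,\qquad G=(P_{t',t}|\nabla f|^{p'})^{1/p'}.$$

Run two solutions from $z$ and $y$ with the same noise on $[t',t-1]$, and apply (3.4) on $[t-1,t]$. The second bound in (5.4) and Jensen's inequality give

$$P_{t',t}|\nabla f|(z)\le K\exp\big(Ke^{-c_3T_0}|z-y|^2\big)\,G(y), \tag{5.7}$$

with $K$ independent of $T_0$.

We have $P_{s,t'}G^{p'}(x)=\mathsf g^{p'}$ and $P_{s,t'}w_{t'}(x)\le K$. By Markov's inequality, there is a point $y$ with $G(y)\le3\mathsf g$ and $|y-x_{t'}|\le K$. Use this point in (5.7), and fix $T_0$ large enough. Then (5.6) gives

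$$|\nabla h(z)|\le K\mathsf g\,w_{t'}(z)^{1/2}\qquad\text{for all }z.$$

Integrating along segments from $x_{t'}$ yields $|h-h(x_{t'})|\le K\mathsf g\,w_{t'}$. By Lemma 6,

$$|P_{s+1,t}f-P_{s+1,t}f(x_{s+1})|\le K\mathsf g\,e^{-\lambda(t-s)}w_{s+1}.$$

Apply (3.5), with base point $x$, to the function inside the absolute value. Since $P_{s,s+1}w_{s+1}^2(x)\le K$, this proves (5.5).

**Step 4: duality.** We recall Kuwada's argument [13]. Write $P=P_{s,t}$, and let $L=Ke^{-\lambda(t-s)}$ be the factor in (5.5). For bounded Lipschitz $f$, the Hopf–Lax function

$$f_\tau(x)=\inf_z\Big\{f(z)+\frac{|x-z|^p}{p\,\tau^{p-1}}\Big\},\qquad f_0=f,$$

is bounded and Lipschitz in $(\tau,x)$. It solves $\partial_\tau f_\tau+|\nabla f_\tau|^{p'}/p'=0$ almost everywhere [18, §3.3].

By Jensen's inequality, its mollifications $\tilde f$ in $(\tau,x)$, taken one-sided in $\tau$, are smooth subsolutions. They converge uniformly. Along $z_\tau=y+\tau(x-y)$, (5.5) and Young's inequality give

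$$\frac d{d\tau}P\tilde f_\tau(z_\tau)\le-\frac{P|\nabla\tilde f_\tau|^{p'}(z_\tau)}{p'}+L|x-y|\big(P|\nabla\tilde f_\tau|^{p'}(z_\tau)\big)^{1/p'}\le\frac{L^p|x-y|^p}p.$$

Hence $Pf_1(x)-Pf(y)\le L^p|x-y|^p/p$. By Kantorovich duality, the supremum of the left side over $f$ is $W_p(P(x,\cdot),P(y,\cdot))^p/p$. ∎

### 5.4 Proof of (a)

Let $\mathcal W$ be the $p$-Wasserstein distance on $(\mathbb R^d)^J$ for the norm $(\frac1J\sum_j|x^j|^p)^{1/p}$. Let $\Pi_t$ be the law of $(X^1_t,\dots,X^J_t)$, and put $y_t=\mathcal W(\Pi_t,\rho_t^{\otimes J})$.

Choose $T_1$ so that the factor in Proposition 10 is at most $\frac12$ when $t-s=T_1$. Coupling each coordinate optimally shows that $P_{s,s+T_1}^{\otimes J}$ contracts $\mathcal W$ by a factor $\frac12$ for $s\ge t_0$. This kernel maps $\rho_s^{\otimes J}$ to $\rho_{s+T_1}^{\otimes J}$.

Estimate (5.2), with $Y^j_s=X^j_s$, gives

$$\mathcal W\big(\Pi_{s+T_1},\Pi_sP_{s,s+T_1}^{\otimes J}\big)\le KJ^{-1/2}.$$

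By the triangle inequality,

$$y_{s+T_1}\le\tfrac12y_s+KJ^{-1/2}\qquad(s\ge t_0).$$

On $[0,t_0+T_1]$, estimate (5.2) with $Y^j=\bar X^j$ gives $y_t\le KJ^{-1/2}$. Hence $\sup_ty_t\le KJ^{-1/2}$.

Now fix $t$. Take an optimal coupling of $\Pi_t$ and $\rho_t^{\otimes J}$, and average it over simultaneous permutations of the labels. Both marginals are exchangeable, so they are unchanged, and $\|X^j_t-\tilde X^j_t\|_p=y_t$ for every $j$.

Realize this coupling independently of the Brownian increments after time $t$. Continue each $\tilde X^j$ by (3.1) with noise $W^j$, and sample its past from the law of (1.2) conditioned on its value at time $t$. The $\tilde X^j$ are then independent copies of (1.2), and (5.2) proves (a). ∎

## 6. Optimality and scope

The order in (c) is optimal already at $t=0$, where $\|\nu_0[f]\|_2^2=\operatorname{Var}_{\rho_0}(f)/J$.

The order in (d) is also optimal. Take $d=1$, $\gamma=0$, $\phi=1+x^2/2$, $\rho_0=\pi$ and $J\ge6$. Then $\rho_t=\pi$ for all $t$, and (2.4) gives

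$$d\log C=2(1-3/J-C)\,dt+\sqrt{8/J}\,d\mathsf B.$$

The process $Q=1/C$ has drift $2-2\theta_JQ$, and $\mathbb EQ_0<\infty$. So $\mathbb EQ_t$ is bounded, and $\mathbb E\log C_t$ is bounded below. It follows that

$$\limsup_{t\to\infty}\frac1t\int_0^t\mathbb EC_s\,ds\le1-\frac3J.$$

Conditionally on the path $C$, the mean $m$ is a time-changed stationary Ornstein–Uhlenbeck process with variance $1/J$. Thus $\mathbb E(X^1_t)^2=\mathbb EC_t+1/J$, and

$$\sup_t\big|\mathbb E(X^1_t)^2-\rho_t[x^2]\big|\ge2/J.$$

The constants in the theorem depend on $d$, $\phi$ and $\rho_0$, and are not explicit. We assume that $\rho_0$ has all moments, as Vaes does for general $\ell$. For non-convex $\phi$, we do not claim that the synchronous coupling itself is accurate uniformly in time.
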